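# A short proof of consistent model selection for nonparametric finite mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du Roy de Chaumaray and Marbac select the number of components and the relevant variables of a nonparametric mixture by penalized likelihood on binned data. Their main theorem says that this procedure is consistent. We give a short, elementary proof under weaker assumptions. Underfitting and overfitting are both excluded by one finite-sample inequality: if the cell probabilities of a model are polynomials of degree at most $D$ in $\nu$ parameters, then the square root of its maximal likelihood ratio has expectation at most $11(145D)^\nu e^{-nh/2}$. Here $h$ is the squared Hellinger distance from the truth to the model. The inequality follows from Cramer's rule and Cauchy's coefficient formula.

## 1. The theorem

Let $X_1,\dots,X_n$ be independent with density
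$$
g(x)=\sum_{k=1}^{K_0}\pi^0_k\prod_{j=1}^J\eta_{kj}(x_j)
$$
on a product $\mathcal X_1\times\dots\times\mathcal X_J$ of compact subsets of $\mathbb R$. Variable $j$ is *relevant* if the densities $\eta_{1j},\dots,\eta_{K_0j}$ are not all equal in $L^1$. Let $\Omega_0$ be the set of relevant variables.

A *model* is a pair $M=(K,\Omega)$, and the true model is $M_0=(K_0,\Omega_0)$. Write $M\supseteq M_0$ if $K\ge K_0$ and $\Omega\supseteq\Omega_0$. The candidate models form the finite set
$$
\mathcal M=\{(K,\Omega):K\le K_{\max},\ \Omega\subseteq\{1,\dots,J\},\ |\Omega|\ge3\},
$$
which is assumed to contain $M_0$.

Partition each $\mathcal X_j$ into $B=B_n$ intervals of positive length, called bins. As in the proof in [1], the bins are non-random. Let $Y_i\in\{1,\dots,B\}^J$ be the cell containing $X_i$. Model $M$ consists of the cell probabilities
$$
p_\theta(y)=\sum_{k=1}^K\pi_k\prod_{j=1}^J\alpha_{kj}(y_j),\qquad \theta=(\pi,\alpha)\in\Theta_M\subset\mathbb R^{K(1+JB)}.
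$$
The compact set $\Theta_M$ is defined by requiring that $\pi$ and all $\alpha_{kj}$ be probability vectors, and that $\alpha_{1j}=\dots=\alpha_{Kj}$ for $j\notin\Omega$. The law of $Y_i$ is $p=p_{\theta^0}$, where $\theta^0=(\pi^0,\alpha^0)\in\Theta_{M_0}$ and $\alpha^0_{kj}(b)$ is the integral of $\eta_{kj}$ over bin $b$.

Following [1], we maximize the likelihood over the subset $\Theta_{M,\varepsilon}$ on which every coordinate exceeds a numerical floor $\varepsilon=\varepsilon_n>0$. Given positive penalties $a_M=a_{n,M,B}$, put
$$
L(\theta)=\prod_{i=1}^n\frac{p_\theta(Y_i)}{p(Y_i)},\qquad
T_M=\sup_{\Theta_{M,\varepsilon}}\log L,\qquad
\widehat M\in\operatorname*{arg\,max}_{M\in\mathcal M}\,(T_M-a_M).
$$
This is the estimator of [1]. That paper uses the histogram density $f_\theta$, which equals $p_\theta(y)/\mathrm{vol}(y)$ on cell $y$. Its log-likelihood differs from $\log L(\theta)$ by a term that depends on neither $\theta$ nor $M$.

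**Theorem 1.** *Assume the following.*

* **(H1)** *All $\pi_k^0$ are positive. For at least two indices $j$, the densities $\eta_{1j},\dots,\eta_{K_0j}$ are linearly independent.*
* **(H2)** *The largest bin length tends to $0$, and $B=o(n)$.*
* **(H3)** *$a_{M_0}=o(n)$, and $(a_M-a_{M_0})/B\to\infty$ for every $M\in\mathcal M$ with $M\supsetneq M_0$.*
* **(H4)** *$\varepsilon=O(1/n)$.*

*Then $\mathbb P(\widehat M=M_0)\to1$.*

### Theorem 1 contains Theorem 1 of [1]

Assumption 1 of [1] is (H1) with three indices instead of two.

Assumption 4 of [1] requires $B(\log n)^3/n\to0$. It also requires that the distance from each $x\in\mathcal X_j$ to the set of upper bin endpoints tend to $0$. These distance functions are 1-Lipschitz, so they converge uniformly on the compact set $\mathcal X_j$. At the midpoint of a bin of length $l$, the distance is at least $l/2$. This gives (H2).

Assumption 3 of [1] requires $a_M/n\to0$, $a_M/B\to\infty$, and $a_M/a_{M_0}\to\infty$ for $M\supsetneq M_0$. This gives (H3), because
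$$
\frac{a_M-a_{M_0}}B=\Big(\frac{a_M}{a_{M_0}}-1\Big)\frac{a_{M_0}}B .
$$

Section 2 of [1] takes the floor to be of order $n^{-1-\alpha}$ with $\alpha>0$, which gives (H4). This choice is written there as $\varepsilon^{-1}=O(n^{\alpha+1})$. Since it is offered as a sufficient condition for $B\varepsilon\to0$, it has to be read as specifying the order of $\varepsilon$. Section 5.2 shows that the theorem would be false if one assumed only $B\varepsilon\to0$ and an upper bound on $\varepsilon^{-1}$.

The envelope, derivative and positivity conditions in Assumption 2 of [1] are not needed. Neither is the lower bound of order $1/B$ on the bin lengths.

## 2. Previous work and what is new

When the parameter dimension is fixed, consistency of penalized likelihood for mixtures is due to Keribin [3]. Toussile and Gassiat [4] treat latent class models with variable selection.

For growing $B$, the only earlier proof I know is that of Du Roy de Chaumaray and Marbac [1]. It has three cases:

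1. Underfitting is handled by a covering argument, Hoeffding's inequality and an identifiability theorem.
2. Superfluous variables are handled by Wilks' theorem.
3. Superfluous components are handled by a locally conic parametrization [5], bracketing numbers, the Dudley and Borell–TIS inequalities, and a Gaussian coupling for empirical processes [6].

The expansions in the last two cases are limit theorems for fixed $B$, so that route also requires their uniformity in $B$. The journal version [2] allows $K_{\max}$ to grow with $n$. I have seen only its abstract, and all comparisons here are with [1].

The main difficulty is that $a_M/B$ may diverge arbitrarily slowly. One must therefore show that the log-likelihood ratio of an overfitted, non-identifiable model is $O_{\mathbb P}(B)$, with no logarithmic factor. Global entropy bounds lose such a factor. For example, the nonasymptotic result of Bontemps and Toussile [7] for these same discrete models uses penalties of order $B\log n$. For location mixtures, logarithmic losses have been removed by detailed estimates of local bracketing entropy [8, 9, 10].

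**What is new.** Theorem 2 below gives the required bound for every polynomial model on a finite sample space. It holds for all sample sizes and all true distributions. To my knowledge, this inequality and its proof are new. It replaces the three cases of [1] by one estimate. The resulting proof of Theorem 1 uses no entropy bound, chaining, limit distribution or identifiability theorem.

**Credit for the ingredients.** Lemma 3 is the classical maximal-determinant argument behind Auerbach bases, Fekete points and barycentric spanners [11]. The expansion in Lemma 4 is the Hoeffding decomposition of the likelihood ratio, and truncating it is familiar from the low-degree method [12]. Taking square roots of likelihood ratios and slicing by Hellinger distance are standard; see [13]. The rank argument in Lemma 5 follows an idea of [14, 15].

## 3. A likelihood-ratio inequality

In this section, $Y_1,\dots,Y_n$ are independent with an arbitrary law $p$ on a finite set. Let $\Theta\subset\mathbb R^\nu$ be nonempty and compact, and let $(p_\theta)_{\theta\in\Theta}$ be laws on the same finite set. Define $L(\theta)$ as before, and put
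$$
h(\theta)=\frac12\sum_y\big(\sqrt{p_\theta(y)}-\sqrt{p(y)}\big)^2=1-\sum_y\sqrt{p_\theta(y)p(y)} .
$$
By independence,
$$
\mathbb E\sqrt{L(\theta)}=(1-h(\theta))^n\le e^{-nh(\theta)}. \tag{1}
$$

**Theorem 2.** *Suppose that each $p_\theta(y)$ is a polynomial in $\theta$ of total degree at most $D$, where $D\ge1$. Let $h_*=\min_\Theta h$. Then*
$$
\mathbb E\max_\Theta\sqrt L\le 11\,(145D)^\nu e^{-nh_*/2}.
$$
*Consequently, by Markov's inequality, for every real $t$,*
$$
\mathbb P\Big(\max_\Theta\log L\ge t\Big)\le 11\,(145D)^\nu e^{-(t+nh_*)/2}. \tag{2}
$$

The proof rests on two observations. For a random polynomial, the maximum and the expectation can be exchanged at the cost of a dimension factor. And although $L$ has degree up to $nD$, its effective degree where $nh\le m$ is only $O(mD)$.

**Lemma 3.** *Let $A\subset\mathbb R^\nu$ be nonempty and compact. Let $F$ be a polynomial of degree at most $d$ with random coefficients. Then*
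$$
\mathbb E\max_{\theta\in A}|F(\theta)|^{1/2}\le\binom{d+\nu}{\nu}\sup_{\theta\in A}\mathbb E|F(\theta)|^{1/2}.
$$

*Proof.* Restrict the polynomials of degree at most $d$ to $A$, and let $q=(q_1,\dots,q_N)$ be a basis of the resulting space. Then $N\le\binom{d+\nu}\nu$, and the vectors $q(\theta)$, $\theta\in A$, span $\mathbb R^N$.

Choose $\theta_1,\dots,\theta_N\in A$ to maximize $|\det(q(\theta_1),\dots,q(\theta_N))|$. The maximum is positive. By Cramer's rule and maximality, for each $\theta\in A$ we have $q(\theta)=\sum_sc_s\,q(\theta_s)$ with all $|c_s|\le1$. Hence $F(\theta)=\sum_sc_sF(\theta_s)$, and so
$$
|F(\theta)|^{1/2}\le\sum_{s=1}^N|F(\theta_s)|^{1/2}.
$$
The points $\theta_s$ are not random. Maximize over $\theta$ and take expectations. ∎

Define $S_r(\theta)$ by
$$
G_\theta(z):=\prod_{i=1}^n\Big(1+z\Big(\frac{p_\theta(Y_i)}{p(Y_i)}-1\Big)\Big)=\sum_{r=0}^nS_r(\theta)z^r .
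$$
Then $L=\sum_rS_r$, and $S_r$ is a polynomial in $\theta$ of degree at most $rD$.

**Lemma 4.** *For all $\theta\in\Theta$ and all $r$, we have $\mathbb E|S_r(\theta)|\le2^{-r}e^{24nh(\theta)}$.*

*Proof.* Write $h=h(\theta)$, $v=\sqrt p$ and $w=\sqrt{p_\theta}-\sqrt p$. Summing over $y$, we have $\sum v^2=1$, $\sum vw=-h$ and $\sum w^2=2h$. Moreover,
$$
p+z(p_\theta-p)=(v+zw)^2+(z-z^2)w^2 .
$$
For complex $z$ with $|z|=2$ we have $|z-z^2|\le6$, so
$$
\sum_y|p+z(p_\theta-p)|\le(1-2h\operatorname{Re}z+8h)+12h\le1+24h .
$$
By independence, $\mathbb E|G_\theta(z)|\le(1+24h)^n\le e^{24nh}$. By Cauchy's coefficient formula, $|S_r(\theta)|$ is at most $2^{-r}$ times the average of $|G_\theta|$ over the circle $|z|=2$. Take expectations. ∎

*Proof of Theorem 2.* Put $\Gamma=(145D)^\nu$ and $\tau=1/(144D)$. The binomial theorem gives
$$
\binom{rD+\nu}{\nu}\le\tau^{-\nu}(1+\tau)^{rD+\nu}\le\Gamma e^{r/144}. \tag{3}
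$$

Fix an integer $m\ge1$ for which the compact set
$$
A_m=\{\theta\in\Theta:m-1\le nh(\theta)\le m\}
$$
is nonempty. Write
$$
L=Q+\sum_{r>72m}S_r,\qquad Q=\sum_{r\le72m}S_r .
$$
Let $\theta\in A_m$. For $r>72m$, Lemma 4 and Jensen's inequality give
$$
\mathbb E|S_r(\theta)|^{1/2}\le2^{-r/2}e^{12m}\le e^{-r/3}e^{r/6}=e^{-r/6}.
$$
Together with (1) and subadditivity of the square root, this gives
$$
\mathbb E|Q(\theta)|^{1/2}\le e^{1-m}+\sum_{r>72m}e^{-r/6}\le e^{1-m}+6e^{-12m}\le3e^{-m}.
$$

Now apply Lemma 3 on $A_m$ to $Q$, whose degree is at most $72mD$, and to each $S_r$ with $r>72m$. Using (3) and $\frac16-\frac1{144}\ge\frac18$, we obtain
$$
\mathbb E\max_{A_m}\sqrt L
\le\Gamma\Big(3e^{-m/2}+\sum_{r>72m}e^{-r/8}\Big)
\le\Gamma\big(3e^{-m/2}+8e^{-9m}\big)
\le4\Gamma e^{-m/2}.
$$
The sets $A_m$ cover $\Theta$, and $A_m$ is empty unless $m\ge nh_*$. Sum over $m$ and use $4/(1-e^{-1/2})<11$. ∎

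## 4. Proof of Theorem 1

We return to the setting of Section 1 and put $h_M=\min_{\Theta_M}h$. First we check that models which are too small stay away from the truth.

**Lemma 5.** *Under (H1) and (H2) there is $\delta>0$ such that, for all large $n$, every $M\not\supseteq M_0$ satisfies $h_M\ge\delta$.*

*Proof.* Number the variables so that the two indices in (H1) are $1$ and $2$. For $i\in\{1,2\}$, the linear map $\phi\mapsto(\int\phi\,\eta_{ki})_k$ from bounded measurable functions to $\mathbb R^{K_0}$ is onto. Indeed, a nonzero vector orthogonal to its range would give a linear relation among the $\eta_{ki}$. Choose bounded functions $\phi_{ki}$ with $\int\phi_{ki}\eta_{li}=\mathbf 1\{k=l\}$.

For a density $f$ on $\prod_j\mathcal X_j$, put
$$
\Phi_0(f)=\det\Big(\int\phi_{k1}(x_1)\phi_{l2}(x_2)f(x)\,dx\Big)_{k,l\le K_0}.
$$
Then $\Phi_0(g)=\prod_k\pi_k^0>0$. If $f$ is a mixture of fewer than $K_0$ product densities, the matrix has rank less than $K_0$, so $\Phi_0(f)=0$.

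For $j\in\Omega_0$, let $g_j=\sum_l\pi^0_l\eta_{lj}$. Choose $k$ with $\eta_{kj}\ne g_j$ in $L^1$, and choose $i\in\{1,2\}\setminus\{j\}$. Put
$$
\Phi_j(f)=\operatorname{Cov}_f\big(\phi_{ki}(x_i),\ \operatorname{sign}(\eta_{kj}-g_j)(x_j)\big).
$$
Then $\Phi_j(g)=\pi_k^0\|\eta_{kj}-g_j\|_1>0$. If $x_j$ is independent of the other coordinates under $f$, then $\Phi_j(f)=0$.

These finitely many functionals are continuous in $L^1$ and do not depend on $n$. So there is $c>0$ such that all of them are positive whenever $\|f-g\|_1<2c$.

Let $M\not\supseteq M_0$ and $\theta\in\Theta_M$. If $K<K_0$, then $\Phi_0(f_\theta)=0$. Otherwise there is $j\in\Omega_0\setminus\Omega$, and $\Phi_j(f_\theta)=0$. In both cases $\|f_\theta-g\|_1\ge2c$.

The histogram $f_{\theta^0}$ is obtained by averaging $g$ over each cell, so $\|f_{\theta^0}-g\|_1\to0$ by (H2). (For continuous functions this follows from uniform continuity. It extends by density because averaging is an $L^1$ contraction.) For large $n$, the triangle and Cauchy–Schwarz inequalities therefore give
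$$
c\le\|f_\theta-f_{\theta^0}\|_1=\sum_y|p_\theta(y)-p(y)|\le\sqrt{8h(\theta)} .
$$
Take $\delta=c^2/8$. ∎

*Proof of Theorem 1.* For large $n$ we have $B\varepsilon\le1/4$ and $\varepsilon<\min_k\pi_k^0$. In $\theta^0$, replace each $\alpha^0_{kj}(b)$ by $(1-2B\varepsilon)\alpha^0_{kj}(b)+2\varepsilon$. The resulting parameter $\theta$ lies in $\Theta_{M_0,\varepsilon}$ and satisfies $p_\theta\ge(1-2B\varepsilon)^Jp$. Hence
$$
T_{M_0}\ge nJ\log(1-2B\varepsilon)\ge-4JnB\varepsilon . \tag{4}
$$
Thus $\widehat M=M$ implies
$$
\max_{\Theta_M}\log L\ge T_M\ge a_M-a_{M_0}-4JnB\varepsilon .
$$
Apply (2) with $D=J+1$ and $\nu=K(1+JB)\le(J+1)KB$. With $C_J=(J+1)\log(145(J+1))$, we get
$$
\mathbb P(\widehat M=M)\le11\exp\Big\{C_JKB+2JnB\varepsilon-\tfrac12\big(a_M-a_{M_0}+nh_M\big)\Big\}. \tag{5}
$$
By (H4), the first two terms in the exponent are $O(B)$.

* If $M\supsetneq M_0$, the exponent tends to $-\infty$ by (H3), since $h_M\ge0$.
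* If $M\not\supseteq M_0$, the exponent is at most $o(n)-n\delta/2$, by (H2), (H3) and Lemma 5.

Summing over the finitely many $M\ne M_0$ completes the proof. ∎

## 5. Complements

Nothing in this section is used above.

### 5.1 BIC and a growing number of candidates

Let $d_M=K-1+((K-1)|\Omega|+J)(B-1)$ be the number of free parameters. The BIC penalty $\frac12d_M\log n$ has bounded ratios $a_M/a_{M_0}$, so it does not satisfy Assumption 3(iv) of [1] as printed. It is covered here, and $K_{\max}$ may grow at any rate.

**Corollary 6.** *Assume (H1), (H2) and (H4). Let $a_M=c_nd_M$, where $c_n\to\infty$ and $Bc_n=o(n)$. Then $\mathbb P(\widehat M=M_0)\to1$ for every sequence $K_{\max}(n)\ge K_0$.*

*Proof.* We have $B\to\infty$ by (H2), and $K_0\ge2$ because $\Omega_0\neq\emptyset$. For $M\supsetneq M_0$ we have $d_M-d_{M_0}\ge B-1$, so (H3) holds. The proof of Theorem 1 therefore disposes of the finitely many wrong models with $K<4(J+1)K_0$.

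For the other models, the bounds $d_M\ge KB/2$ and $d_{M_0}\le(J+1)K_0B$ give $a_M-a_{M_0}\ge c_nKB/4$. For large $n$, uniformly over these models, (5) is then at most $11e^{-KB}$. Their total probability is at most $11\cdot2^J\sum_{K\ge1}e^{-KB}$, which tends to $0$. ∎

### 5.2 The numerical floor

The floor enters the proof only through (4). If no floor is imposed, then $T_{M_0}\ge0$ and the proof applies without the term $2JnB\varepsilon$.

The same is true under the sole floor condition $B\varepsilon\to0$, provided the $\eta_{kj}$ are bounded away from zero and the bin lengths are at least a constant times $1/B$. In that case $\theta^0\in\Theta_{M_0,\varepsilon}$ for large $n$.

When a density has a zero, however, $B\varepsilon\to0$ is not enough.

**Proposition 7.** *There is an example satisfying Assumptions 1–4 of [1], with $B\varepsilon\to0$ and $\varepsilon^{-1}=O(n)$, in which $\mathbb P(\widehat M=M_0)\to0$.*

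*Proof.* Take $J=K_{\max}=3$, equal bins on $[0,1]$, and $\varepsilon=B^{-3/2}$. Define the densities
$$
u(x)=1,\qquad v(x)=2x,\qquad s(x)=\tfrac12+x,\qquad t(x)=\tfrac32-x .
$$
Let $g=\frac12\,v\otimes s\otimes s+\frac12\,u\otimes u\otimes u$, so that $M_0=(2,\{1,2,3\})$. Assumption 1 holds. Assumption 2 holds for the class of all component densities with $|\eta'|\le2$. Indeed, such densities satisfy $2x(1-x)\le\eta(x)\le2$, which gives positivity and an integrable envelope for the log-densities.

Since $u=(s+t)/2$, we also have
$$
g=\tfrac58\,\tfrac{4v+u}5\otimes s\otimes s+\tfrac18\,u\otimes s\otimes t+\tfrac14\,u\otimes t\otimes u .
$$
Every univariate density in this representation is at least $1/5$. Hence, for $B>25$, the model $M_1=(3,\{1,2,3\})$ contains $p$ despite the floor, and $T_{M_1}\ge0$.

We use the following case of Kruskal's theorem [16]. Suppose a three-way array is a sum of two rank-one terms whose factors are linearly independent in each of the three modes. Then it has no other expression as a sum of at most two rank-one terms.

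It follows that within $\Theta_{M_0}$, the equation $p_\theta=p$ forces $\theta=\theta^0$ up to relabelling. But $\theta^0$ has the coordinate $\int_0^{1/B}v=B^{-2}<\varepsilon$. So $h$ has a positive minimum $\rho_B$ on the closure of $\Theta_{M_0,\varepsilon}$, and this minimum depends only on $B$.

Let $B\to\infty$ so slowly that $B\le\log n$ and $\rho_B\ge n^{-1/2}$ for large $n$. Put $a_M=B(\log n)^{K+|\Omega|}$. Assumptions 3 and 4 then hold. Applying (2) to the closure of $\Theta_{M_0,\varepsilon}$ gives
$$
\mathbb P\big(T_{M_0}\ge-\sqrt n/2\big)\le11\exp\big(2C_3B-\sqrt n/4\big)\to0 .
$$
Since $T_{M_1}\ge0$ and $a_{M_1}=o(\sqrt n)$, the criterion prefers $M_1$ to $M_0$ with probability tending to one. ∎
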